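\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\XL}{\mathrm{XL}}
\newcommand{\XNL}{\mathrm{XNL}}
\newcommand{\XNLP}{\mathrm{XNLP}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}

\title{Parameterized Complexities of Dominating and Independent Set
Reconfiguration via Line Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to Bodlaender, Groenland and
Swennenhuis, of independent set and dominating set reconfiguration parameterized by
the number of tokens. The problems are XL-complete without a bound on the number of
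moves, XNL-complete with a bound in binary, XNLP-complete with a bound in unary, and
respectively $\W[1]$- and $\W[2]$-complete if the bound is a parameter as well.

The first three lower bounds come from a single graph, whose reconfiguration graph
is exactly the line graph of the configuration graph of a machine with one queue.
The proof starts from the definitions of the classes and treats token jumping and
token sliding at the same time.
\end{abstract}

\section{Introduction}
In this paper, we revisit the complexity of transforming one independent set, or one
dominating set, into another, with the size of the sets as the parameter. Bodlaender,
Groenland and Swennenhuis~\cite{BGS}, partly in joint work with Nederlof~\cite{BGNS},
determined this complexity for four ways of limiting the number of moves. The theorems
below are theirs. Our contribution is a simpler proof.

\paragraph*{Independent set and dominating set reconfiguration}
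An instance of \textsc{Independent Set Reconfiguration} consists of a graph and two
independent sets $A$ and $B$ of size $k$. Tokens start on $A$ and must be brought to
$B$, one move at a time, so that they always occupy an independent set. There are two
standard kinds of move.
\begin{itemize}
\item Token jumping (TJ): one token goes to an arbitrary unoccupied vertex.
\item Token sliding (TS): one token goes to an unoccupied neighbor of its vertex.
\end{itemize}
\textsc{Dominating Set Reconfiguration} is the same problem for dominating sets. We
refer to~\cite{survey} for a survey of both. Each theorem below holds for both rules,
and the parameter is $k$ unless we say otherwise.

\begin{theorem}\label{thm:xl}
\textsc{Independent Set Reconfiguration} and \textsc{Dominating Set Reconfiguration}
are $\XL$-complete.
\end{theorem}

In the \emph{timed} versions, the input also contains an integer $\ell$, and at most
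$\ell$ moves may be used.

\begin{theorem}\label{thm:timed}
The timed versions of both problems are $\XNLP$-complete if $\ell$ is written in
unary, and $\XNL$-complete if $\ell$ is written in binary.
\end{theorem}

\begin{theorem}\label{thm:w}
With parameter $k+\ell$, the timed version is $\W[1]$-complete for independent sets
and $\W[2]$-complete for dominating sets.
\end{theorem}

Hardness for token jumping in Theorem~\ref{thm:w} goes back to Mouawad et
al.~\cite{MNRSS}. Table~\ref{tab} gives an overview.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l}
Bound $\ell$ & Independent sets & Dominating sets & Proof\\ \hline
none & XL-complete & XL-complete & Section~\ref{sec:xl}\\
binary & XNL-complete & XNL-complete & Section~\ref{sec:timed}\\
unary & XNLP-complete & XNLP-complete & Section~\ref{sec:timed}\\
parameter & $\W[1]$-complete & $\W[2]$-complete & Section~\ref{sec:w}
\end{tabular}
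\caption{The classification, valid for token jumping and for token sliding.}
\label{tab}
\end{table}

\paragraph*{Equivalence of token jumping and token sliding}
In~\cite{BGS}, results are carried from one rule to the other by eight reductions. On
our instances the two rules allow the same moves, so this step disappears. The
equivalence of the rules under parameterized logspace reductions, also a result
of~\cite{BGS}, then comes as a consequence (Corollary~\ref{cor:equiv}).

\paragraph*{Idea of the proof}
The first three rows of Table~\ref{tab} are proved in~\cite{BGS} by six gadget
constructions. These start from symmetric Turing machines and from chained versions
of satisfiability and of multicolored clique, whose hardness needs separate proofs.

We instead keep the work tape of a Turing machine in a queue, and let each token hold
two consecutive letters of the queue. A token in the middle cannot move, because its
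two neighbors determine both of its letters. So only the two end tokens can move, and
moving one of them to the opposite end is a step of the machine, forwards or backwards.
Backward steps are harmless for a deterministic machine, which gives
Theorem~\ref{thm:xl}. For a nondeterministic machine we run a deterministic counter
alongside and leave no time for a backward step, which gives Theorem~\ref{thm:timed}.

\paragraph*{Earlier work}
Besides~\cite{BGS}, the closest work is Wrochna's proof of PSPACE-hardness in bounded
bandwidth~\cite{Wrochna}. From it we take the encoding of a word by overlapping pairs
of letters and the use of one clique per token. There the pairs stay in place, and
rewriting them takes intermediate symbols and several moves. The picture of tokens
advancing by moving the rearmost one to the front appears in the XNLP-hardness proof
for clique reconfiguration in~\cite{BGNS,BGS}, where they cross polynomially many
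explicit layers. Lemma~\ref{lem:line} combines the two ideas on a \emph{cycle} of
layers, and this yields an exact description of the reconfiguration graph.

The remaining ingredients are known. Simulating a tape by a queue is classical. That a
deterministic machine may be allowed to run backwards is due to Lewis and
Papadimitriou~\cite{LP}. Forcing a direction by a length bound is the layering argument
for the NL-hardness of undirected distance (see~\cite{Tantau}). The passage to
dominating sets is the textbook reduction from multicolored independent
set~\cite[Chapter~13]{Cygan}.

We do not reprove auxiliary results of~\cite{BGS} that our route avoids, such as the
exact length formulas for its eight reductions. Nor do we treat sparse graphs, for
which Bousquet et al.~\cite{tape} showed that sliding dominating sets remains
XL-complete at bounded pathwidth.

\section{Preliminaries}
We write $[a,b]=\{a,a+1,\dots,b\}$, and $N[v]$ for the closed neighborhood of $v$.
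Logarithms are binary. The \emph{reconfiguration graph} of an instance has the
independent (or dominating) sets of size $k$ as vertices, and the moves as edges.

\subsection{Parameterized reductions}
Throughout, $n\ge2$ is the input length and $f,g$ are computable functions. A
\emph{pl-reduction} is a many-one reduction that uses work space $O(g(k)+\log n)$ and
outputs an instance with parameter at most $g(k)$. Such reductions are closed under
composition and are fpt-reductions. Hardness for XL, XNL and XNLP refers to
pl-reductions, and hardness for $\W[1]$ and $\W[2]$ to fpt-reductions.

\subsection{Turing machines and complexity classes}
Our Turing machines have a read-only input tape and one work tape, which is infinite
to the right. The classes XL and XNL consist of the parameterized problems decided in
space $f(k)\log n$ by deterministic and by nondeterministic machines, respectively.
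For XNLP, the nondeterministic machine must in addition run in time $f(k)n^{O(1)}$;
see~\cite{EST}.

We use two published results. The first is needed only for membership in XL, and the
second only in Section~\ref{sec:w}.

\begin{theorem}[Reingold~\cite{Reingold}]\label{thm:reingold}
Whether two vertices of an undirected graph on $N$ vertices are connected can be
decided deterministically in space $O(\log N)$.
\end{theorem}

\begin{theorem}[Downey and Fellows~\cite{DF}]\label{thm:df}
Parameterized by solution size, \textsc{Independent Set} is $\W[1]$-complete and
\textsc{Dominating Set} is $\W[2]$-complete.
\end{theorem}

\section{Instances on which Jumping and Sliding Coincide}\label{sec:rules}
A \emph{clique system} is a graph $G$ with a partition of $V(G)$ into cliques
$V_1,\dots,V_m$ and a family $\F$ of subsets of $V(G)$. The family is empty everywhere
except in Section~\ref{sec:w}. A \emph{solution} is an independent set of size $m$ that
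meets every member of $\F$; it necessarily has one vertex in each $V_i$. In the
\emph{solution graph}, two solutions are adjacent if they share $m-1$ vertices.

\begin{lemma}\label{lem:rules}
For every clique system, the following hold under both TJ and TS.
\begin{enumerate}
\item[(a)] If $\F=\emptyset$, the solution graph is the reconfiguration graph of the
independent sets of size $m$ in $G$.
\item[(b)] The solution graph is the reconfiguration graph of the dominating sets of
size $m$ in a graph $G'$ that can be computed in logarithmic space.
\end{enumerate}
\end{lemma}
\begin{proof}
Adjacent solutions differ inside a single clique $V_i$. So every jump between solutions
is a slide, and (a) follows.

For (b), let $G'$ consist of the cliques $V_1,\dots,V_m$, with no edges between them,
and the following new vertices:
\begin{itemize}
\item for each $i$, two vertices $g_i,g_i'$, each with neighborhood $V_i$;
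\item for each edge $uv$ of $G$ with $u\in V_i$, $v\in V_j$ and $i\ne j$, a vertex with
neighborhood $(V_i\cup V_j)\setminus\{u,v\}$;
\item for each $F\in\F$, a vertex with neighborhood $F$.
\end{itemize}
A dominating set meets each of the $m$ disjoint sets $V_i\cup\{g_i,g_i'\}$. If its size
is $m$, it consists of one vertex from each of them. That vertex dominates both $g_i$
and $g_i'$, so it lies in $V_i$. Now take any set consisting of one vertex from each
$V_i$. It dominates all $V_i$, $g_i$ and $g_i'$. It dominates the vertex for $uv$ unless
it contains both $u$ and $v$, and it dominates the vertex for $F$ exactly when it meets
$F$. So the dominating sets of size $m$ are the solutions, and again every jump between
them is a slide.
\end{proof}

It therefore suffices to prove the lower bounds for paths in solution graphs.

\section{XL-completeness without a Bound on the Number of Moves}\label{sec:xl}

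\subsection{Queue machines and line graphs}
A \emph{queue machine} of length $m\ge3$ has a finite alphabet $\Sigma$ and a set of
rules $R\subseteq\Z_{4m}\times\Sigma^3$. A \emph{configuration}
$(i;a_0\dots a_{m-1})$ consists of a \emph{phase} $i\in\Z_{4m}$ and a word in
$\Sigma^m$. The \emph{configuration graph} has an arc
\[
(i;\,a_0\dots a_{m-1})\longrightarrow(i+1;\,a_1\dots a_m)
\qquad\text{whenever}\qquad (i,a_0,a_{m-1},a_m)\in R.
\]
Thus the machine reads its phase and its first and last letters, drops the first letter
and appends a new one. We denote this arc by $(i;a_0\dots a_m)$. The \emph{line graph}
has the arcs as vertices, and two distinct arcs are adjacent if they have a common end,
whatever their directions.

\begin{lemma}\label{lem:line}
For every queue machine of length $m$, there is a clique system with $m$ cliques and
$\F=\emptyset$ whose solution graph is isomorphic to the line graph of the
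configuration graph.
\end{lemma}
\begin{proof}
The vertices of $G$ are the triples $(i,a,b)\in\Z_{4m}\times\Sigma^2$, and we call $i$
the phase of the triple. For $d\in[1,m-1]$, we declare $(i,a,b)$ and $(i+d,a',b')$
\emph{compatible} provided that
\[
d=1\ \Rightarrow\ b=a'\qquad\text{and}\qquad d=m-1\ \Rightarrow\ (i,a,a',b')\in R.
\]
No other pairs are compatible. Two distinct vertices are adjacent in $G$ if they are not
compatible. Grouping the vertices by their phase modulo $m$ partitions $G$ into $m$
cliques.

\emph{The solutions are the arcs.} An arc $e=(i;a_0\dots a_m)$ gives the solution
\[
I(e)=\{(i,a_0,a_1),\ (i+1,a_1,a_2),\ \dots,\ (i+m-1,a_{m-1},a_m)\},
\]
which determines $e$. Conversely, consider any solution. Its $m$ phases are distinct and
have pairwise cyclic distance at most $m-1$. Fix one of them, $j$, and represent them
all by integers in $[j-m+1,j+m-1]$. These integers differ by less than $2m$, so their
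differences are the cyclic distances in $\Z_{4m}$. Hence they are $m$ consecutive
integers. The conditions for $d=1$ and $d=m-1$ now say that the solution is $I(e)$ for
an arc $e$.

\emph{Adjacency is preserved.} For a configuration $c=(i;a_0\dots a_{m-1})$, let
\[
J(c)=\{(i+j,a_j,a_{j+1}):j\in[0,m-2]\}.
\]
This set determines $c$. If $e$ goes from $c$ to $c'$, then deleting the last vertex of
$I(e)$ leaves $J(c)$, and deleting the first leaves $J(c')$. So distinct arcs with a
common end give adjacent solutions.

Conversely, let $I(e)$ and $I(e')$ be adjacent. Suppose that the vertex
$v\in I(e)\setminus I(e')$ is neither first nor last in $I(e)$. Then $I(e')$ contains
the first and last vertices of $I(e)$, so it has the same phases. Its vertex with the
phase of $v$ is compatible with the vertices just before and just after $v$, so it has
both letters of $v$. Thus $v\in I(e')$, a contradiction. It follows that
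$I(e)\cap I(e')=J(c)$ for an end $c$ of $e$. By symmetry, it also equals $J(c')$ for an
end $c'$ of $e'$, and so $c=c'$.
\end{proof}

A queue machine is \emph{deterministic} if every configuration $c$ has exactly one
successor $\varphi(c)$.

\begin{lemma}\label{lem:det}
In a deterministic queue machine, if a walk from $u$ to $v$ traverses $\alpha$ arcs
forwards and $\beta$ arcs backwards, then $\varphi^\alpha(u)=\varphi^\beta(v)$.
\end{lemma}
\begin{proof}
This holds for the empty walk. Suppose it holds for a walk ending in $v$, and extend the
walk to $v'$. If $v'=\varphi(v)$, then
$\varphi^{\alpha+1}(u)=\varphi^{\beta+1}(v)=\varphi^{\beta}(v')$. If $v=\varphi(v')$,
then $\varphi^{\alpha}(u)=\varphi^{\beta+1}(v')$.
\end{proof}

\subsection{Keeping the work tape in a queue}\label{sec:tm}
Fix a Turing machine $\M$ that uses space $f(k)\log n$, and an input. By adding a dummy
step, we may assume that the first step of $\M$ is deterministic. Let
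$m=\max\{3,f(k)\}$, and cut the work space into $m$ blocks of $\lceil\log n\rceil$ cells,
numbered from $0$ to $m-1$. We disregard steps that leave these blocks. The
\emph{control} of $\M$ consists of its state and its two head positions.

We define a queue machine $\Q$ of length $m$. Its alphabet $\Sigma$ consists of a letter
$\top$ and all pairs $(\sigma,q)$ of a block content $\sigma$ and a control $q$. Hence
$|\Sigma|\le m\,n^{O(1)}$. In phase $i$, it acts as follows.
\begin{enumerate}
\item If the first or last letter is $\top$, or the control in the last letter has an
accepting state, append $\top$.
\end{enumerate}
Otherwise, let $\sigma$ be the block content in the first letter and $q$ the control in
the last letter.
\begin{enumerate}
\setcounter{enumi}{1}
\item If $q$ has the work head in block $i\bmod m$, and $\M$ can take a step when this
block contains $\sigma$, choose such a step. Append the resulting block content and
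control.
\item In all remaining cases, append $(\sigma,q)$.
\end{enumerate}
Let $s=(0;a\dots a)$, where $a$ consists of the blank block and the initial control, and
let $z=(0;\top^m)$. Each of $s$ and $z$ has exactly one outgoing arc. If $\M$ is
deterministic, so is $\Q$.

\begin{lemma}\label{lem:tm}
If $\M$ accepts within $\tau$ steps, then for every multiple $T\ge m(\tau+1)$ of $4m$
there is a directed walk of length $T$ from $s$ to $z$. If some directed walk from $s$
reaches the word $\top^m$, then $\M$ accepts.
\end{lemma}
\begin{proof}
Let $(i;(\sigma_0,q_0)\dots(\sigma_{m-1},q_{m-1}))$ represent the configuration of $\M$
with control $q_{m-1}$ and with $\sigma_j$ in block $(i+j)\bmod m$ for each $j$. Then $s$
represents the initial configuration. Rule~2 performs a step of $\M$, and Rule~3 leaves
the represented configuration unchanged. So the first $\top$ on a directed walk from $s$
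can only be appended after $\M$ has accepted. In the other direction, the block with the
work head comes to the front after at most $m-1$ steps, so each step of $\M$ costs at
most $m$ steps of $\Q$. Once $\M$ has accepted, $m$ more steps produce the word $\top^m$,
which never changes again.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:xl}}
The reconfiguration graph is undirected and has at most $n^k$ vertices. We can enumerate
its vertices and test adjacency in space $O(k\log n)$. Running the algorithm of
Theorem~\ref{thm:reingold}, and recomputing each bit of its input when needed, shows
membership in XL.

For hardness, take a problem in XL and a deterministic machine $\M$ for it. Apply
Lemma~\ref{lem:line} to $\Q$. Let $A=I(e_s)$ and $B=I(e_z)$, where $e_s$ and $e_z$ are
the arcs leaving $s$ and $z$. Then $A$ and $B$ are connected in the solution graph
exactly when $s$ and $z$ are connected in the configuration graph with directions
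ignored. If $\M$ accepts, they are connected by Lemma~\ref{lem:tm}. If they are
connected, Lemma~\ref{lem:det} gives $\varphi^\alpha(s)=\varphi^\beta(z)$ for some
$\alpha,\beta$. The word of $\varphi^\beta(z)$ is $\top^m$, so $\M$ accepts by
Lemma~\ref{lem:tm}.

A vertex of $G$ has $O(\log m+\log n)$ bits, and testing adjacency requires looking up at
most one input symbol and the fixed transition table of $\M$. So $G$, its cliques, $A$
and $B$ can be written out in space $O(g(k)+\log n)$. The new parameter is $m$.
Lemma~\ref{lem:rules} finishes the proof for both problems and both rules.\qed

\section{XNL- and XNLP-completeness of Timed Reconfiguration}\label{sec:timed}

\subsection{A counter}
Let $K\ge4$ be a power of two. The \emph{counter} is the deterministic queue machine of
length $m$ over $[0,K]$ that, in phase $i$ with first letter $x$ and last letter $y$,
appends
\[
\begin{cases}
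(x\bmod K)+1&\text{if $i\equiv0\pmod m$ or $y=K$,}\\
x\bmod K&\text{otherwise.}
\end{cases}
\]
This is addition of $1$ in base $K$, least significant digit first, where the letter $K$
stands for the digit $0$ with a carry. Let $c_t$ be the configuration reached from
$c_0=(0;0^m)$ after $t$ steps. Taken modulo $K$, the letters of $c_{mN}$ are the $m$
lowest digits of $N$. In particular,
\begin{equation}\label{eq:end}
c_{mK^r}=(0;\,\underbrace{K\dots K}_{r}\,1\,0\dots0)\qquad\text{for }r\in[1,m-1].
\end{equation}
Moreover,
\begin{equation}\label{eq:period}
c_t=c_{t'}\quad\text{implies}\quad t\equiv t'\pmod{mK^m}.
\end{equation}
Indeed, equal phases give $t\equiv t'\pmod m$. We may then advance both times by the same
amount to multiples of $m$ and compare the digits.

\subsection{Proof of Theorem~\ref{thm:timed}}
For membership, guess the moves one by one, keeping only the current set and the number
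of moves made. A shortest path has fewer than $n^k$ moves, so we can stop after
$\min\{\ell,n^k\}$ moves, and space $O(k\log n)$ suffices. If $\ell$ is unary, the running
time is polynomial.

For hardness, take a problem in XNL or XNLP and a machine $\M$ for it, and construct $\Q$
as in Section~\ref{sec:tm}. We choose $K$ and $r$ such that $\M$, if it accepts, can do so
in fewer than $K^r$ steps.
\begin{itemize}
\item For XNLP, let $r=1$, and let $K\ge4$ be the least power of two exceeding the time
bound of $\M$.
\item For XNL, let $r=m-1$, and let $K$ be the least power of two with $K\ge|\Sigma|^2$.
This suffices because $\M$ has at most $|\Sigma|^m\le K^r$ configurations.
\end{itemize}
In both cases $K\le g(k)n^{O(1)}$. Put $\ell=mK^r$, which is a multiple of $4m$.

Run $\Q$ and the counter side by side. That is, form the queue machine over
$\Sigma\times[0,K]$ whose rules are those that project to a rule of $\Q$ and to a rule of
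the counter. Its configurations are pairs of configurations with the same phase. Each of
$(s,c_0)$ and $(z,c_\ell)$ has exactly one outgoing arc; call these arcs $e_s$ and $e_z$.
Apply Lemma~\ref{lem:line}, and let $A=I(e_s)$ and $B=I(e_z)$. We claim that $\M$ accepts
if and only if $A$ and $B$ have distance at most $\ell$ in the solution graph.

If $\M$ accepts, Lemma~\ref{lem:tm} gives a directed walk of length $\ell$ from $(s,c_0)$
to $(z,c_\ell)$. Its arcs, followed by $e_z$, form a walk of length $\ell$ from $e_s$ to
$e_z$ in the line graph.

Conversely, a path of length at most $\ell$ from $e_s$ to $e_z$ in the line graph is a
connected set of at most $\ell+1$ arcs. So there is a path from $(s,c_0)$ to the head of
$e_z$ with $\alpha$ forward and $\beta$ backward arcs, where $\alpha+\beta\le\ell+1$. Its
projection to the counter is a walk from $c_0$ to $c_{\ell+1}$. By Lemma~\ref{lem:det},
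\[
c_\alpha=c_{\ell+1+\beta}.
\]
The two indices differ by at most $2\ell+2<mK^m$, so they are equal by~\eqref{eq:period}.
Together with $\alpha+\beta\le\ell+1$, this gives $\beta=0$. Hence the path is directed.
Its projection to $\Q$ leads from $s$ to the word $\top^m$, so $\M$ accepts by
Lemma~\ref{lem:tm}.

The instance can be written out in space $O(g(k)+\log n)$ as before,
using~\eqref{eq:end} for $B$. For XNLP, we write $\ell=mK$ in unary. For XNL, we write
$\ell$ in binary, as the binary expansion of $m$ followed by $r\log K$ zeros.
Lemma~\ref{lem:rules} again finishes the proof.\qed

\section{$\W[1]$- and $\W[2]$-completeness for the Combined Parameter}\label{sec:w}
Here we compare reconfiguration with the following problem.
\begin{verse}
\textsc{Transversal}\\
\textbf{Given:} A clique system $(G,V_1,\dots,V_m,\F)$.\\
\textbf{Parameter:} $m$.\\
\textbf{Question:} Is there a solution?
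\end{verse}
By Lemma~\ref{lem:rules} and Theorem~\ref{thm:df}, the problem is in $\W[2]$, and it is in
$\W[1]$ when restricted to $\F=\emptyset$. It is also hard for these classes. Given a graph
$H$ and an integer $m$, let the $V_i$ be copies of $V(H)$, made into cliques. To reduce from
\textsc{Independent Set}, join the copies of equal or adjacent vertices and take
$\F=\emptyset$. To reduce from \textsc{Dominating Set}, add no further edges, and for each
$w\in V(H)$ let $\F$ contain the set of all copies of vertices in $N[w]$.
Theorem~\ref{thm:w} thus follows from the next lemma.

\begin{lemma}\label{lem:w}
For either rule and with parameter $k+\ell$, timed reconfiguration of dominating sets is
equivalent under pl-reductions to \textsc{Transversal}. Timed reconfiguration of
independent sets is equivalent to its restriction to $\F=\emptyset$.
\end{lemma}
\begin{proof}
Let $(H,A,B,\ell)$ be a timed instance with $A=\{a_1,\dots,a_k\}$ and, without loss of
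generality, $k,\ell\ge1$. For $t\in[1,\ell]$ and $i\in[1,k]$, create a clique of vertices
$(t,i,u,v)$, meaning that token $i$ goes from $u$ to $v$ in round $t$. Here $u,v\in V(H)$
are equal or, under the given rule, a token may pass from $u$ to $v$. We require $u=a_i$ if
$t=1$, and $v\in B$ if $t=\ell$. Add the following edges:
\begin{itemize}
\item between $(t,i,u,v)$ and $(t+1,i,u',v')$ if $v\ne u'$;
\item between $(t,i,u,v)$ and $(t,i',u',v')$, for $i\ne i'$, if $v=v'$ or if both $u\ne v$
and $u'\ne v'$.
\end{itemize}
An independent set of size $k\ell$ now describes $\ell$ rounds that lead from $A$ to $B$,
with the tokens on distinct vertices and at most one move per round. For independent sets,
also join $(t,i,u,v)$ to $(t,i',u',v')$ whenever $vv'\in E(H)$. For dominating sets, let
$\F$ contain, for each $t$ and each $w\in V(H)$, the set of all $(t,i,u,v)$ with
$v\in N[w]$. The solutions are then the reconfiguration sequences of at most $\ell$ moves,
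padded with idle rounds.

For the other direction, take a clique system with $m\ge1$. Add two vertices $a_i,b_i$ to
each clique $V_i$, and add all $2m$ of them to every member of $\F$. Add one more clique
$\{y,y'\}$, join $y$ to every $b_i$, and join $y'$ to every $a_i$. Let
\[
A=\{a_1,\dots,a_m,y\},\qquad B=\{b_1,\dots,b_m,y'\},\qquad \ell=2m+1.
\]
Suppose that the original system has a solution $\{v_1,\dots,v_m\}$ with $v_i\in V_i$. Move
each $a_i$ to $v_i$, then $y$ to $y'$, and then each $v_i$ to $b_i$. This is a path of length
$\ell$ in the new solution graph. Conversely, every path from $A$ to $B$ has a move from $y$
to $y'$. During that move the other tokens avoid all $a_i$ and $b_i$, so they form a solution
of the original system. Now apply Lemma~\ref{lem:rules}, noting that an empty $\F$ stays
empty. All these constructions are pl-reductions.
\end{proof}

\begin{corollary}\label{cor:equiv}
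For each of the eight problems in Table~\ref{tab}, the TJ version and the TS version are
equivalent under pl-reductions.
\end{corollary}
\begin{proof}
In the first three rows, both versions are complete for the same class under pl-reductions.
For the last row, use Lemma~\ref{lem:w}.
\end{proof}

\section{Conclusion}
The lower bounds for XL, XNL and XNLP all follow from the fact that tokens can realize the
line graph of the configuration graph of a queue machine. The three cases differ only in
whether the machine carries a counter and how long the counter runs. Since each token stays
in its own clique, the lower bounds also hold for the partitioned rules of~\cite{BGS}; for
dominating sets, the additional vertices of $G'$ can be assigned to any part.

Our graphs are dense. It would be interesting to know whether an equally exact simulation
exists for sliding dominating sets in the sparse graphs of~\cite{tape}.

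\end{document}
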